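\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\B}{\mathbf B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lbv}{[\![}
\newcommand{\rbv}{]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Covering and uniformity of measure after one random real}
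\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that after one random real is added, $\cov(\N)$ equals the ground model value of $\non(\M)$, and $\non(\N)$ equals the ground model value of $\cov(\M)$. This completes the computation of Cicho\'n's diagram in that extension. In particular, exactly $\non(\M)$ null subsets of the plane are needed if the graph of every continuous function is to lie in one of them. We also compute these four cardinals after adding any number of random reals.
\end{abstract}

\maketitle

\section{Introduction}

A real is an element of $2^\omega$, the plane is $2^\omega\times2^\omega$, and $\mu$ denotes the product measure on any power of $2$. We write $\M$ and $\N$ for the ideals of meager and of null sets of reals, and $\N_2$ for the ideal of null subsets of the plane. For an ideal $\mathcal J$ of sets of reals,
\begin{enumerate}
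\item $\add(\mathcal J)$ is the least size of a subfamily of $\mathcal J$ with union outside $\mathcal J$,
\item $\cov(\mathcal J)$ is the least size of a subfamily of $\mathcal J$ with union $2^\omega$,
\item $\non(\mathcal J)$ is the least size of a set of reals outside $\mathcal J$,
\item $\cof(\mathcal J)$ is the least size of a cofinal subfamily of $(\mathcal J,\subseteq)$.
\end{enumerate}
Together with the bounding number $\bb$ and the dominating number $\dd$, these cardinals form Cicho\'n's diagram, in which they increase along the arrows:
\[
\begin{array}{ccccccc}
\cov(\N)&\to&\non(\M)&\to&\cof(\M)&\to&\cof(\N)\\
&&\uparrow&&\uparrow&&\\
\smash{\bigg\uparrow}&&\bb&\to&\dd&&\smash{\bigg\uparrow}\\
&&\uparrow&&\uparrow&&\\
\add(\N)&\to&\add(\M)&\to&\cov(\M)&\to&\non(\N)
\end{array}
\]
One also has $\add(\M)=\min\{\bb,\cov(\M)\}$ and $\cof(\M)=\max\{\dd,\non(\M)\}$; see \cite{BJ}.

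Let $\B$ be the measure algebra of $2^\omega$. Eight entries of the diagram are known to be unaffected by forcing with $\B$.

\begin{theorem}[Krawczyk, Pawlikowski; Bartoszy\'nski, Ros{\l}anowski, Shelah]\label{known}
In $\V^{\B}$:
\begin{enumerate}
\item $\add(\N)$, $\cof(\N)$, $\bb$ and $\dd$ have the same values as in $\V$,
\item $\add(\M)$, $\cov(\M)$, $\non(\M)$ and $\cof(\M)$ have the same values as in $\V$,
\item $\cov(\N)\ge\max\{\cov(\N)^{\V},\bb^{\V}\}$ and $\non(\N)\le\min\{\non(\N)^{\V},\dd^{\V}\}$.
\end{enumerate}
\end{theorem}

For (1) and (3) see \cite{Paw}; the bounds involving $\bb$ and $\dd$ are Krawczyk's. Half of (2) is in \cite{Paw} and the other half is \cite[Theorem 2.1]{BRS}. (References to \cite{BRS} follow its arXiv version.)

To study the two remaining entries, Bartoszy\'nski, Ros{\l}anowski and Shelah introduced the following cardinals.

\begin{definition}\label{star}
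Let $f$ range over Borel functions $2^\omega\to2^\omega$, and $B$ over Borel sets of reals of positive measure. Then $\cov^\star(\N)$ is the least size of a family $\mathcal A\subseteq\N_2$ such that
\[
\forall f\ \forall B\ \exists H\in\mathcal A\quad\{x\in B:\la x,f(x)\ra\in H\}\notin\N,
\]
and $\non^\star(\N)$ is the least size of a set $X$ of Borel functions such that
\[
\forall H\in\N_2\ \forall B\ \exists f\in X\quad\{x\in B:\la x,f(x)\ra\notin H\}\notin\N.
\]
\end{definition}

By \cite[Lemma 3.2]{BRS}, these are the values of $\cov(\N)$ and $\non(\N)$ in $\V^{\B}$. Hence
\[
\max\{\cov(\N),\bb\}\le\cov^\star(\N)\le\non(\M),\qquad
\cov(\M)\le\non^\star(\N)\le\min\{\non(\N),\dd\}.
\]
The main theorem of \cite{BRS} says that the first and the last of these four inequalities are consistently strict. We prove that the other two are always equalities.

\begin{theorem}\label{main}
$\cov^\star(\N)=\non(\M)$ and $\non^\star(\N)=\cov(\M)$. Thus, in $\V^{\B}$,
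\[
\cov(\N)=\non(\M)=\non(\M)^{\V}\quad\text{and}\quad\non(\N)=\cov(\M)=\cov(\M)^{\V}.
\]
\end{theorem}

The last theorem of \cite{BRS} announces that $\cov^\star(\N)<\non(\M)$ is consistent. No proof is given there; the reader is referred to the then forthcoming \cite{RS}. Theorem \ref{main} refutes that announcement, on which nothing else in \cite{BRS} depends.

Section 2 contains the main construction. It turns an eventually different real into a permutation $\pi$ of $\omega$ such that the graph of $x\mapsto x\circ\pi$ almost misses the given null sets. In Section 3 we deduce Theorem \ref{main} and a version of it for pairs of models, and we compute in $\V^{\B}$ the invariants of the $\sigma$-ideal $\E$ generated by closed null sets. Section 4 treats all atomless measure algebras.

The construction owes much to earlier arguments. Reals of the form $r\circ z$, with $r$ random and $z$ increasing, occur in the work around \ref{known}(3); see \cite{Paw,Car}. The averages that we keep bounded are analogues of the sums controlled by the forcing conditions of \cite{BRS}. Bartoszy\'nski and Shelah \cite{BS} proved that $\non(\M)$ null sets are needed if every closed null set is to lie in one of them. They fix one coordinate at a time and count the coordinates which noticeably increase a conditional measure. We follow the same plan, but we need to miss almost every point of a closed set, rather than a single point. Our counting is done by Bessel's inequality. That inequality was recently used to bound the width of slaloms by Rodrigues \cite{Rod}, who showed that the rearrangement number, another cardinal between $\max\{\cov(\N),\bb\}$ and $\non(\M)$, equals $\non(\M)$.

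Two standard tools will be needed. For a subset $H$ of the plane put $(H)_x=\{y:\la x,y\ra\in H\}$.

\begin{lemma}[see {\cite[Lemma 1.2]{BRS}}]\label{names}
Let $r$ be random over $\V$. Each real of $\V[r]$ has the form $f(r)$, where $f$ is a Borel function coded in $\V$. Each Borel null set coded in $\V[r]$ is contained in $(H)_r$ for some Borel $H\in\N_2$ coded in $\V$.
\end{lemma}

Functions $g,h\in\omega^\omega$ are \emph{eventually different} if $g(n)\ne h(n)$ for all but finitely many $n$. Otherwise they are \emph{infinitely often equal}.

\begin{theorem}[Bartoszy\'nski \cite{Ba}; see {\cite[Section 2.4]{BJ}}]\label{bart}\
\begin{enumerate}
\item $\non(\M)$ is the least size of a set $F\subseteq\omega^\omega$ such that every function is infinitely often equal to a member of $F$.
\item $\cov(\M)$ is the least size of a set $F\subseteq\omega^\omega$ such that every function is eventually different from a member of $F$.
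\item Given fewer than $\non(\M)$ sequences $S$ of subsets of $\omega$ with $|S(n)|\le(n+1)^2$, there is $g\in\omega^\omega$ such that, for each of them, $g(n)\notin S(n)$ for all but finitely many $n$.
\end{enumerate}
\end{theorem}

\section{Eventually different reals}

Our aim in this section is to show that finding a function whose graph almost misses given null sets is the same problem as finding an eventually different real.

\begin{definition}
A \emph{test} is a sequence $C=\la C_j:j\in\omega\ra$ of clopen subsets of the plane with $\mu(C_j)\le4^{-j-1}$. It determines the null set $H_C=\bigcap_m\bigcup_{j\ge m}C_j$.
\end{definition}

Every $H\in\N_2$ is contained in some $H_C$. Indeed, take clopen sets $U_l$ with $\sum_l\mu(U_l)<\infty$ such that each point of $H$ lies in infinitely many of them. Choose $l_0<l_1<\cdots$ with $\sum_{l\ge l_j}\mu(U_l)\le4^{-j-1}$, and put $C_j=\bigcup\{U_l:l_j\le l<l_{j+1}\}$.

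For a Borel function $f:2^\omega\to2^\omega$ and a Borel subset $H$ of the plane, let
\[
\nu_f(H)=\mu(\{x:\la x,f(x)\ra\in H\}).
\]
If $\pi$ is a permutation of $\omega$, we write $\nu_\pi$ for the measure obtained in this way from the homeomorphism $x\mapsto x\circ\pi$.

\begin{theorem}\label{key}
One can assign a permutation $\pi_g$ of $\omega$ to each $g\in\omega^\omega$, and a function $h_C\in\omega^\omega$ to each test $C$, so that
\[
\text{if $g$ and $h_C$ are eventually different, then }\nu_{\pi_g}(H_C)=0.
\]
Both assignments are absolute for transitive models of $\ZFC$.
\end{theorem}

\begin{proof}
Let $P$ be the set of finite partial injections from $\omega$ to $\omega$. For $p\in P$ put
\[
K_p=\{\la x,y\ra:\forall n\in\dom(p)\ \ y(n)=x(p(n))\}.
\]
This set is clopen, and each of its vertical sections has measure $2^{-|p|}$.

Given a test $C$, let $T=\sum_j1_{C_j}$. In $L^2(\mu)$ we have
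\[
\|T\|_2\le\sum_j\mu(C_j)^{1/2}\le\sum_j2^{-j-1}=1.
\]
The average of $T$ over $K_p$ is therefore finite. We denote it by
\[
w_C(p)=2^{|p|}\int_{K_p}T\,d\mu=\sum_j2^{|p|}\mu(C_j\cap K_p).
\]
Call a pair $\la n,k\ra$ \emph{free for $p$} if $n\notin\dom(p)$ and $k\notin\ran(p)$. Call it \emph{bad for $C$ and $p$} if it is free for $p$ and
\[
w_C(p\cup\{\la n,k\ra\})>w_C(p)+2^{-|p|}.
\]

\begin{lemma}\label{few}
At most $16^{|p|}$ pairs are bad for $C$ and $p$.
\end{lemma}

\begin{proof}
For $n,k\in\omega$ let $\chi_{n,k}(x,y)=(-1)^{y(n)+x(k)}$. The product of two of these functions with different pairs of indices is $-1$ raised to the sum of a nonempty finite set of coordinates, so it has integral $0$. Thus the $\chi_{n,k}$ form an orthonormal system in $L^2(\mu)$.

Put $\varphi=2^{|p|}\,T\cdot1_{K_p}$, so that $\|\varphi\|_2\le2^{|p|}$. If $\la n,k\ra$ is free for $p$ and $q=p\cup\{\la n,k\ra\}$, then $2\cdot1_{K_q}=(1+\chi_{n,k})\cdot1_{K_p}$. Consequently
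\[
w_C(q)-w_C(p)=\int\varphi\,\chi_{n,k}\,d\mu.
\]
By Bessel's inequality,
\[
\sum_{n,k}\Big(\int\varphi\,\chi_{n,k}\,d\mu\Big)^2\le\|\varphi\|_2^2\le4^{|p|}.
\]
Each bad pair contributes more than $4^{-|p|}$ to this sum.
\end{proof}

\begin{lemma}\label{limit}
Let $p_0\subseteq p_1\subseteq\cdots$ be elements of $P$ whose union $\pi$ is a permutation of $\omega$. If $\sup_iw_C(p_i)<\infty$, then $\nu_\pi(H_C)=0$.
\end{lemma}

\begin{proof}
Let $A$ be a clopen subset of the plane. Choose $m$ such that membership of $\la x,y\ra$ in $A$ depends only on $x$ and $y\rest m$, and suppose that $m\subseteq\dom(p_i)$. For $\la x,y\ra\in K_{p_i}$ we have $y\rest m=(x\circ\pi)\rest m$, so $\la x,y\ra\in A$ iff $\la x,x\circ\pi\ra\in A$. By Fubini's theorem,
\[
2^{|p_i|}\mu(A\cap K_{p_i})=\nu_\pi(A).
\]
Hence for every $l$ and all sufficiently large $i$,
\[
\sum_{j<l}\nu_\pi(C_j)=\sum_{j<l}2^{|p_i|}\mu(C_j\cap K_{p_i})\le w_C(p_i).
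\]
It follows that $\sum_j\nu_\pi(C_j)<\infty$, and the Borel--Cantelli lemma gives $\nu_\pi(H_C)=0$.
\end{proof}

It remains to avoid bad pairs in a back-and-forth construction. The coding below is the one used in the proof of \ref{bart}. Partition $\omega$ into sets $J_p$, $p\in P$, with $|J_p|=16^{|p|}$. Let $E_p$ consist of the pairs $\la n,k\ra$ that are free for $p$ and satisfy
\[
\begin{cases}
n=\min(\omega\setminus\dom(p))&\text{if $|p|$ is even},\\
k=\min(\omega\setminus\ran(p))&\text{if $|p|$ is odd}.
\end{cases}
\]
Both $E_p$ and $\omega^{J_p}$ are countably infinite, so we may fix bijections $e_p:\omega^{J_p}\to E_p$. All these choices are made recursively, once and for all.

For $g\in\omega^\omega$ define
\[
p_0=\emptyset,\qquad p_{i+1}=p_i\cup\{e_{p_i}(g\rest J_{p_i})\},\qquad\pi_g=\bigcup_ip_i.
\]
Then $|p_i|=i$. The even steps make $\pi_g$ total and the odd steps make it onto, so $\pi_g$ is a permutation.

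For a test $C$ we define $h_C$ on each $J_p$ separately. Let $t_0,\dots,t_{m-1}$ list lexicographically those $t\in\omega^{J_p}$ for which $e_p(t)$ is bad for $C$ and $p$. By \ref{few}, $m\le|J_p|$. Let $a_0<a_1<\cdots$ list $J_p$. Put $h_C(a_l)=t_l(a_l)$ for $l<m$, and let $h_C$ be $0$ on the rest of $J_p$. Then for every $g\in\omega^\omega$,
\[
\text{if $e_p(g\rest J_p)$ is bad for $C$ and $p$, then $g(a)=h_C(a)$ for some $a\in J_p$.}
\]

Now suppose that $g$ and $h_C$ are eventually different. The sets $J_{p_i}$ are pairwise disjoint, so for all but finitely many $i$ the pair added to $p_i$ is not bad for $C$ and $p_i$. For these $i$,
\[
w_C(p_{i+1})\le w_C(p_i)+2^{-i}.
\]
Thus $\sup_iw_C(p_i)<\infty$, and $\nu_{\pi_g}(H_C)=0$ by \ref{limit}.

Finally, $\pi_g$ is recursive in $g$ and $h_C$ is arithmetical in $C$, which gives absoluteness.
\end{proof}

The reduction in the opposite direction is routine.

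\begin{lemma}\label{converse}
One can assign a Borel set $G_h\in\N_2$ to each $h\in\omega^\omega$, and a function $g_f\in\omega^\omega$ and a Borel set $Z_f$ of measure one to each Borel $f:2^\omega\to2^\omega$, so that:
\begin{enumerate}
\item all vertical sections of $G_h$ are null,
\item if $g_f$ and $h$ are infinitely often equal, then $\la x,f(x)\ra\in G_h$ for all $x\in Z_f$,
\item if $f$ is continuous, then $Z_f=2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$, let $\la c^n_l:l\in\omega\ra$ list the continuous functions $2^\omega\to2^n$. Put
\[
G_h=\{\la x,y\ra:\exists^\infty n\ \ y\rest n=c^n_{h(n)}(x)\}.
\]
Since $\sum_n2^{-n}<\infty$, (1) holds. Choose $g_f(n)$ so that the set $\{x:f(x)\rest n\ne c^n_{g_f(n)}(x)\}$ has measure at most $2^{-n}$, and is empty if $f$ is continuous. Then
\[
Z_f=\{x:\forall^\infty n\ \ f(x)\rest n=c^n_{g_f(n)}(x)\}
\]
has measure one, and (2) and (3) are immediate.
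\end{proof}

\section{Random reals}

We now apply the two reductions to $\V^{\B}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A\subseteq\N_2$ have size less than $\non(\M)$. Cover each member of $\mathcal A$ by a set $H_C$. By \ref{bart}(1), some $g$ is eventually different from all the resulting functions $h_C$. By \ref{key}, the set $\{x:\la x,x\circ\pi_g\ra\in H\}$ is null for every $H\in\mathcal A$. Hence $\cov^\star(\N)\ge\non(\M)$.

Let $F$ be a set of size $\non(\M)$ as in \ref{bart}(1). By \ref{converse}, for every Borel $f$ there is $h\in F$ with $\nu_f(G_h)=1$. So $\{G_h:h\in F\}$ witnesses $\cov^\star(\N)\le\non(\M)$.

Next let $F$ be a set of size $\cov(\M)$ as in \ref{bart}(2). For every test $C$ some $g\in F$ is eventually different from $h_C$, and then $\nu_{\pi_g}(H_C)=0$. So the functions $x\mapsto x\circ\pi_g$, for $g\in F$, witness $\non^\star(\N)\le\cov(\M)$.

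Finally, let $X$ be a set of fewer than $\cov(\M)$ Borel functions. By \ref{bart}(2), some $h$ is infinitely often equal to every $g_f$ with $f\in X$. Then $\nu_f(G_h)=1$ for all $f\in X$. Hence $\non^\star(\N)\ge\cov(\M)$.

The statement about $\V^{\B}$ follows from \cite[Lemma 3.2]{BRS} and \ref{known}(2).
\end{proof}

The first two paragraphs of this proof, together with \ref{converse}(3), give a little more.

\begin{corollary}
For each of the following properties, the least size of a family $\mathcal A\subseteq\N_2$ having it is $\non(\M)$:
\begin{enumerate}
\item the graph of every continuous $f:2^\omega\to2^\omega$ is contained in a member of $\mathcal A$,
\item for every permutation $\pi$ of $\omega$ there is $H\in\mathcal A$ with $\{x:\la x,x\circ\pi\ra\in H\}\notin\N$.\qed
\end{enumerate}
\end{corollary}

Since $\non(\M)$ has uncountable cofinality, so does $\cov(\N)$ in $\V^{\B}$. By a theorem of Shelah \cite{Sh}, this can fail for $\cov(\N)$ in $\V$.

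Pawlikowski \cite{Paw} also compared the extensions of two models by the same random real; see \cite{Car} for an account. In that setting we obtain exact criteria.

\begin{theorem}\label{models}
Let $\V\subseteq\W$ be transitive models of $\ZFC$ and let $r$ be random over $\W$. The following are equivalent:
\begin{enumerate}
\item some $g\in\W\cap\omega^\omega$ is eventually different from all members of $\V\cap\omega^\omega$,
\item $r\circ\pi$ is random over $\V[r]$ for some permutation $\pi\in\W$,
\item $\W[r]$ contains a real that is random over $\V[r]$.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\setcounter{enumi}{3}
\item some $h\in\W\cap\omega^\omega$ is infinitely often equal to all members of $\V\cap\omega^\omega$,
\item $\V[r]\cap2^\omega$ is null in $\W[r]$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By \ref{names}, a Borel null set coded in $\V[r]$ is contained in $(H_C)_r$ for some test $C\in\V$. Since $h_C\in\V$, Theorem \ref{key} shows that $\{x:\la x,x\circ\pi_g\ra\in H_C\}$ is null. This set is coded in $\W$, so it omits $r$. That is, $r\circ\pi_g\notin(H_C)_r$.

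$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Write the given real as $f(r)$ with $f$ coded in $\W$, and choose $g_f$ and $Z_f$ in $\W$. Then $r\in Z_f$. If some $h\in\V$ were infinitely often equal to $g_f$, then $f(r)$ would lie in $(G_h)_r$, which is a null set coded in $\V[r]$.

$(4)\Rightarrow(5)$. A real of $\V[r]$ has the form $f(r)$ with $f$ coded in $\V$. Choosing $g_f$ and $Z_f$ in $\V$, we get $r\in Z_f$. So $f(r)$ belongs to the null set $(G_h)_r$.

$(5)\Rightarrow(4)$. By \ref{names}, there is a test $C\in\W$ with $\V[r]\cap2^\omega\subseteq(H_C)_r$. If $g\in\V\cap\omega^\omega$, then $r\circ\pi_g\in\V[r]$, so $\la r,r\circ\pi_g\ra\in H_C$. As $r$ is random over $\W$, it follows that $\nu_{\pi_g}(H_C)>0$. By \ref{key}, $g$ is infinitely often equal to $h_C\in\W$.
\end{proof}

We turn to the ideal $\E$. Bartoszy\'nski and Shelah \cite{BS} proved in $\ZFC$ that $\add(\E)=\add(\M)$ and $\cof(\E)=\cof(\M)$. One random real brings the other two invariants of $\E$ to these values as well.

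\begin{theorem}\label{closed}
In $\V^{\B}$, $\non(\E)=\add(\M)$ and $\cov(\E)=\cof(\M)$.
\end{theorem}

\begin{proof}
Let $\dot r$ name the random real and let $\dot E$ name a member of $\E$. We first find $d\in\omega^\omega$ such that, for every strictly increasing $z\in\omega^\omega$,
\begin{equation}\tag{$*$}
\text{if $z(n)\ge d(n)$ for infinitely many $n$, then }\Vdash_{\B}\dot r\circ z\notin\dot E.
\end{equation}
A member of $\E$ is covered by an increasing sequence of closed null sets. So there are names $\dot D_n$ for clopen sets of measure at most $4^{-n}$ such that $\Vdash\dot E\subseteq\bigcup_m\bigcap_{n\ge m}\dot D_n$. There are only countably many clopen sets. Hence we can find a locally constant function $D_n$ on $2^\omega$, whose values are clopen sets of measure at most $4^{-n}$, with $\mu\lbv\dot D_n\ne D_n(\dot r)\rbv\le2^{-n}$. Choose $d(n)$ so that $D_n(x)$ depends only on $x\rest d(n)$.

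Suppose that $z(n)\ge d(n)$. Then the sequence $\la x(z(i)):i\ge n\ra$ is uniformly distributed and independent of $x\rest d(n)$. If $x\circ z\in D_n(x)$, this sequence lies in the projection of $D_n(x)$ to $2^{\omega\setminus n}$, a set of measure at most $2^n\cdot4^{-n}$. Therefore $\mu\lbv\dot r\circ z\in\dot D_n\rbv\le2^{-n+1}$. If this happens for infinitely many $n$, then $\lbv\dot r\circ z\in\bigcap_{n\ge m}\dot D_n\rbv=0$ for every $m$. This proves $(*)$.

Let $F\in\V$ be an unbounded family of strictly increasing functions, of size $\bb$. By $(*)$, the set $\{r\circ z:z\in F\}$ is not in $\E$. Given fewer than $\dd$ names for members of $\E$, there is a single $z$ that satisfies the hypothesis of $(*)$ for all of them, so they do not cover $r\circ z$. Using \ref{known}(1), we conclude that $\non(\E)\le\bb$ and $\cov(\E)\ge\dd$ in $\V^{\B}$.

Since $\E\subseteq\N$, Theorem \ref{main} gives $\non(\E)\le\cov(\M)$ and $\cov(\E)\ge\non(\M)$ in $\V^{\B}$. Altogether, in that model,
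\begin{gather*}
\non(\E)\le\min\{\bb,\cov(\M)\}=\add(\M)=\add(\E)\le\non(\E),\\
\cov(\E)\ge\max\{\dd,\non(\M)\}=\cof(\M)=\cof(\E)\ge\cov(\E).\qedhere
\end{gather*}
\end{proof}

The subsets of $\omega$ that fail to split a given infinite set form a member of $\E$. So in $\V^{\B}$ the splitting and reaping numbers satisfy $\mathfrak s\le\add(\M)$ and $\mathfrak r\ge\cof(\M)$. This sharpens Shelah's bounds $\mathfrak s\le\bb$ and $\mathfrak r\ge\dd$ for that model (see \cite{Car}).

Theorem \ref{main} also reduces consistency questions about $\cov^\star(\N)$ and $\non^\star(\N)$ to questions about Cicho\'n's diagram. For example, the main theorem of \cite{BRS} takes the following stronger form.

\begin{corollary}
Each of the inequalities
\[
\cov^\star(\N)>\max\{\cov(\N),\non(\N),\dd\},\qquad\non^\star(\N)<\min\{\cov(\N),\non(\N),\bb\}
\]
is consistent with $\ZFC$.
\end{corollary}

\begin{proof}
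Every assignment of $\aleph_1$ and $\aleph_2$ to the diagram that respects the arrows and the formulas for $\add(\M)$ and $\cof(\M)$ is consistent; see \cite{BJS} and \cite[Chapter 7]{BJ}. For the first inequality give the value $\aleph_2$ only to $\non(\M)$, $\cof(\M)$ and $\cof(\N)$. For the second give the value $\aleph_1$ only to $\cov(\M)$, $\add(\M)$ and $\add(\N)$. Now apply \ref{main}.
\end{proof}

\section{Many random reals}

For an infinite cardinal $\kappa$ let $\B_\kappa$ be the measure algebra of $2^\kappa$. Bounds for the entries of Cicho\'n's diagram in $\V^{\B_\kappa}$ are collected in \cite[\S552]{Fr}. Here we find the exact values of the covering and uniformity numbers. This takes one more parameter.

\begin{definition}
Let $\tau(\kappa)$ be the least size of a family of countably infinite subsets of $\kappa$ such that every infinite subset of $\kappa$ has infinite intersection with a member of the family.
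\end{definition}

Clearly $\tau(\omega)=1$, and $\kappa\le\tau(\kappa)\le\operatorname{cf}([\kappa]^{\aleph_0},\subseteq)$ for uncountable $\kappa$. In particular $\tau(\aleph_n)=\aleph_n$ for $0<n<\omega$.

\begin{theorem}\label{many}
For every infinite $\kappa$, the following hold in $\V^{\B_\kappa}$:
\begin{enumerate}
\item $\cov(\N)=\non(\M)=\max\{\non(\M)^{\V},\tau(\kappa)^{\V}\}$,
\item $\non(\N)=\cov(\M)$; the common value is $\cov(\M)^{\V}$ if $\kappa=\omega$, and $\aleph_1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $\kappa=\omega$ is \ref{main}, so assume that $\kappa$ is uncountable. Let $r\in2^\kappa$ be generic. Then $\V[r]$ is obtained from $\V[r\rest(\kappa\setminus\omega)]$ by adding the single random real $r\rest\omega$. By \ref{main}, applied in the intermediate model, $\V[r]$ satisfies $\cov(\N)=\non(\M)$ and $\non(\N)=\cov(\M)$. It is classical that $\non(\N)=\aleph_1$ in $\V[r]$, since $\aleph_1$ of the added random reals form a non-null set. It remains to compute $\non(\M)$, for which we use \ref{bart}(1) in $\V[r]$. Work in $\V$ and put $\lambda=\max\{\non(\M),\tau(\kappa)\}$.

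For the lower bound, let $\theta<\lambda$ and let $\dot f_\alpha$, $\alpha<\theta$, be names for members of $\omega^\omega$. It suffices to find a name $\dot g$ for a member of $\omega^\omega$ such that
\[
\sum_n\mu\lbv\dot f_\alpha(n)=\dot g(n)\rbv<\infty\quad\text{for all }\alpha<\theta,
\]
since $\dot g$ is then forced to be eventually different from each $\dot f_\alpha$.

If $\theta<\non(\M)$, we argue as in \cite[Theorem 2.1]{BRS}. The sets
\[
S_\alpha(n)=\{k:\mu\lbv\dot f_\alpha(n)=k\rbv>(n+1)^{-2}\}
\]
have at most $(n+1)^2$ elements, and the function $g\in\V$ provided by \ref{bart}(3) will do.

If $\theta<\tau(\kappa)$, choose countably infinite sets $A_\alpha\subseteq\kappa$ such that $\dot f_\alpha$ depends only on the coordinates in $A_\alpha$. There is an infinite $X\subseteq\kappa$ that has finite intersection with each $A_\alpha$. Take pairwise disjoint sets $X_n\subseteq X$ with $|X_n|=n$, and let $\dot g(n)$ name the integer whose binary digits are $\dot r\rest X_n$. For each $\alpha$ and all but finitely many $n$ we have $X_n\cap A_\alpha=\emptyset$. For such $n$, independence gives $\mu\lbv\dot f_\alpha(n)=\dot g(n)\rbv\le2^{-n}$.

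For the upper bound, let $\mathcal C$ be the set of continuous functions $2^\kappa\to\omega$. It has size $\kappa$. Fix a family $\mathcal A$ of $\tau(\kappa)$ countably infinite subsets of $\mathcal C$ such that every infinite subset of $\mathcal C$ has infinite intersection with one of them. For $A\in\mathcal A$ fix a nonmeager set $F_A\subseteq A^\omega$ of size $\non(\M)$, where $A$ carries the discrete topology. For $u\in F_A$ let $\dot f_u$ name the function $n\mapsto u(n)(\dot r)$. There are at most $\lambda$ such names.

Let $\dot g$ name a member of $\omega^\omega$. Choose $c_n\in\mathcal C$ with $\mu\lbv\dot g(n)\ne c_n(\dot r)\rbv<2^{-n}$. Altering them on small clopen sets, we may assume that the $c_n$ are pairwise distinct. Some $A\in\mathcal A$ contains $c_n$ for infinitely many $n$. The set $\{u\in A^\omega:\exists^\infty n\ u(n)=c_n\}$ is then comeager, so it contains some $u\in F_A$. It is forced that $\dot g(n)=c_n(\dot r)$ for all but finitely many $n$. Hence $\dot g$ and $\dot f_u$ are forced to be infinitely often equal, and $\non(\M)\le\lambda$ in $\V[r]$.
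\end{proof}

By Maharam's theorem, the conditions below which an atomless measure algebra is isomorphic to some $\B_\kappa$ are dense. This gives the general form of the result.

\begin{corollary}
Every atomless measure algebra forces $\cov(\N)=\non(\M)$ and $\non(\N)=\cov(\M)$.\qed
\end{corollary}

\end{document}
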